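\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{teo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}
\newtheorem{obs}[prop]{Remark}
\newtheorem*{teo*}{Theorem}
\newtheorem*{mainteo}{Main Theorem}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Span}{Span}
\newcommand{\K}{\mathbb K}
\newcommand{\bS}{\mathbb S}
\newcommand{\W}{{\textstyle\bigwedge}}
\numberwithin{equation}{section}

\title{Linear dependence and identifiability\\ on classical homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

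\begin{abstract}
\noindent Kruskal's theorem is the standard certificate that a given tensor decomposition is unique. Much less is known when product tensors are replaced by the points of another homogeneous variety, such as a Grassmannian, a flag variety or a spinor variety. We prove a sharp splitting theorem for Grassmannians, spinor varieties and their products, over any field. For instance, if $r$ pure spinors are minimally dependent, then their annihilators share a subspace of codimension at most $2r-4$. We deduce a Kruskal-type criterion for every irreducible representation of every classical group. For products of Grassmannians, the same criterion implies that the tangent spaces at the summands are independent.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $X\subset\mathbb P(V)$ be a projective variety with affine cone $\widehat X$. The \emph{$X$-rank} of a vector $T\in V$ is the least $r$ for which $T=p_1+\dots+p_r$ with $p_i\in\widehat X$, and $T$ is \emph{identifiable} if this shortest decomposition is unique. For homogeneous $X$ much is known about \emph{general} vectors of given rank, see for instance \cite{BC}. Such results say nothing about a decomposition that one actually has in hand. This calls for explicit conditions on the summands.

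For Segre varieties the classical condition is due to Kruskal \cite{Kru}, and it is sharp by Derksen \cite{Der}. Lovitz and Petrov \cite{LP} generalized it by means of a \emph{splitting theorem}, which restricts the linear dependencies among product tensors and also applies to symmetric tensors. For other homogeneous varieties the results are more limited. Sums of two points are understood on Grassmannians \cite{GS} and on spinor varieties \cite{Gal}: a vector of rank two is identifiable exactly when its summands have Hamming distance at least $3$. Recently Blomenhofer and Lovitz \cite{BL} obtained a Kruskal theorem for skew-symmetric tensors of order three. We know of no splitting theorem for pure spinors, whose linear combinations appear in quantum information as superpositions of fermionic Gaussian states \cite{CS,RS}. Our goal is to prove a splitting theorem and a Kruskal theorem for all homogeneous varieties of the classical groups, in all their homogeneous embeddings.

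\medskip
We measure a set of points by the following extension of the Hamming distance. For a set $S$ of $k$-dimensional subspaces $H_i$ of a vector space, and for a set $S$ of maximal isotropic subspaces $L_i$ of a $2n$-dimensional quadratic space, we put respectively
\[
d(S)=\max\Big\{k-\dim\bigcap_iH_i\, ,\ \dim\sum_iH_i-k\Big\},
\qquad
d(S)=\Big\lceil \tfrac12\Big(n-\dim\bigcap_iL_i\Big)\Big\rceil .
\]
On a product of Grassmannians and spinor varieties we add the contributions of the factors. We call $d(S)$ the \emph{spread} of $S$. Every homogeneous variety of a classical group sits linearly in such a product (Remark \ref{rmk:classical}), so the spread is defined on it too. A family of vectors is \emph{connected} if it cannot be divided into two nonempty parts whose spans are in direct sum. Our main result is the following (Theorem \ref{thm:main}).

\begin{mainteo}
Let $Y$ be a Segre product of Grassmannians and spinor varieties, over any field. Every connected family $S\subset\widehat Y$ satisfies
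\[ \dim\langle S\rangle\ \geq\ d(S)+1 . \]
\end{mainteo}

\noindent For products of projective spaces this is the theorem of Lovitz and Petrov. For points on a rational curve it gives back the bounds on the kernel and the span of a curve which underlie quantum Schubert calculus \cite{Buch,BKT}. The consequences for decompositions are proved in Theorem \ref{thm:ident} and Theorem \ref{thm:terracini}.

\begin{teo*}
Let $X$ be a subvariety of $Y$, for instance the variety of highest weight vectors in an irreducible representation of a complex classical group. Let $p_1,\dots,p_r\in\widehat X$ be nonzero and assume that
\[ d(p_i : i\in I)\ \geq\ 2|I|-1\qquad\text{for every } I\subset\{1,\dots,r\}\text{ with } |I|\geq2 . \]
Then $p_1+\dots+p_r$ has $X$-rank $r$ and is identifiable. If $Y$ has no spinor factor, then the affine tangent spaces at $p_1,\dots,p_r$ are moreover in direct sum.
\end{teo*}

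The proof is an induction. We apply a general operator which kills one member of the family and sends the others to decomposable vectors or pure spinors. We then control the intersection of the corresponding subspaces by reading it as the kernel of a multiplication map, as is done for two points in \cite{GS}. For Grassmannians this is immediate. For spinors the intersection may grow, and the main work is to show that its dimension grows by at most $2$.

Several ingredients have earlier sources. Lemma \ref{lemma:eigen} is a variant of Lov\'asz's theorem on general hyperplane sections of subspace arrangements \cite{Lov}, which is also close to the Grassmannian case of the Main Theorem. Alternating tensors and their contractions appear in Sivan's algorithmic treatment of the Lovitz--Petrov condition \cite{Siv}. The passage from splitting to uniqueness follows \cite{LP}, and our sharpness examples extend those of \cite{Der}. We prove sharpness on $Y$, not on each of its homogeneous subvarieties, and we do not treat the exceptional groups.

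\medskip
Section \ref{sec:prelim} collects notation and two lemmas on connected families. Section \ref{sec:grass} treats Grassmannians, where the induction is at its simplest, and Section \ref{sec:spin} treats spinor varieties. The Main Theorem is proved in Section \ref{sec:products}. We apply it to identifiability in Section \ref{sec:ident} and extend the method to tangent vectors in Section \ref{sec:terracini}. Section \ref{sec:sharp} shows that the bounds are attained.

\section{Preliminaries}\label{sec:prelim}

We work over an algebraically closed field $\K$ of any characteristic, and all vector spaces have finite dimension. Dimensions of sums and intersections do not change under field extension, so the splitting and uniqueness theorems follow over every field.

\paragraph{Connected families.} A \emph{family} is a finite nonempty list $S=(p_i)_{i\in I}$ of nonzero vectors, with repetitions allowed. We write $S_J=(p_i)_{i\in J}$ for $J\subset I$, and $h(S)=\dim\langle S\rangle$. The family \emph{splits} if $I=J_1\sqcup J_2$ with $J_1,J_2$ nonempty and $\langle S_{J_1}\rangle\cap\langle S_{J_2}\rangle=0$. Otherwise it is \emph{connected}. We use the following facts, all immediate from the definition.
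\begin{itemize}
\item Every family is a disjoint union of connected families whose spans are in direct sum. We call them its \emph{components}.
\item In a connected family with at least two members, each member lies in the span of the others.
\item A connected family stays connected if we add a nonzero vector of its span, or if we delete a member proportional to another one.
\end{itemize}

\begin{lemma}\label{lemma:general}
Let $f_u:V\to V'$ be linear maps depending linearly on a vector $u$, with $\bigcap_u\ker f_u=0$. If $S\subset V$ is a connected family, then so is $f_u(S)$ for general $u$.
\end{lemma}
\begin{proof}
For each partition $I=J_1\sqcup J_2$ into nonempty parts, choose a nonzero vector in $\langle S_{J_1}\rangle\cap\langle S_{J_2}\rangle$. A general $f_u$ kills none of these finitely many vectors and no member of $S$.
\end{proof}

The next lemma is the decomposition of a matroid as a parallel connection.

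\begin{lemma}\label{lemma:dichotomy}
Let $S=(p_i)_{i\in I}$ be connected, with $1\in I$ and $|I|\geq2$. Assume that no other member is proportional to $p_1$, and let $S/p_1$ be the family of the classes of $p_i$, $i\neq1$, modulo $\K p_1$. Then one of the following holds:
\begin{itemize}
\item[(a)] $S/p_1$ is connected;
\item[(b)] $S$ is the union of two connected subfamilies $S_1,S_2$ having only the member $p_1$ in common, with $h(S_1),h(S_2)\geq2$ and $h(S)-1=(h(S_1)-1)+(h(S_2)-1)$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $J_1\sqcup J_2$ splits $S/p_1$, and put $S_a=S_{J_a\cup\{1\}}$. Then $\langle S_1\rangle\cap\langle S_2\rangle=\K p_1$, which gives the formula. Suppose that $A\sqcup B$ splits $S_1$, with $1\in A$. Take $b\in\langle S_B\rangle$ of the form $b=a+y$, with $a\in\langle S_A\rangle$ and $y\in\langle S_{J_2}\rangle$. Then $y\in\langle S_1\rangle\cap\langle S_2\rangle\subset\langle S_A\rangle$, hence $b\in\langle S_A\rangle\cap\langle S_B\rangle=0$. So $(A\cup J_2)\sqcup B$ splits $S$, a contradiction. Thus $S_1$ is connected, and likewise $S_2$.
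\end{proof}

\paragraph{Grassmannians.} The cone over $\Gr(k,V)\subset\mathbb P(\W^kV)$ consists of the decomposable $k$-vectors. The subspace corresponding to a nonzero decomposable $p$ is
\[ H_p=\{x\in V : x\wedge p=0\}. \]
We denote by $\iota_\varphi$ the contraction with $\varphi\in V^*$. In adapted bases one sees that:
\begin{itemize}
\item[(G1)] if $\varphi$ does not vanish on $H_p$, then $\iota_\varphi p$ is nonzero and decomposable, with subspace $H_p\cap\ker\varphi$;
\item[(G2)] for a subspace $N\subset V^*$, the elements of $\W V$ killed by all $\iota_\varphi$ with $\varphi\in N$ form $\W(N^\perp)$.
\end{itemize}
There is also a linear isomorphism $\W^kV\simeq\W^{\dim V-k}V^*$ which preserves decomposable vectors and replaces $H_p$ by $H_p^\perp$. We refer to it as \emph{duality}.

\paragraph{Spinor varieties.} Let $\dim U=n$, and endow $E=U\oplus U^*$ with the quadratic form $Q(x+\varphi)=\varphi(x)$. A vector or a subspace is \emph{isotropic} if $Q$ vanishes on it. The rule
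\[ (x+\varphi)\cdot t=x\wedge t+\iota_\varphi t \]
makes $\W U$ the unique simple module over the Clifford algebra of $E$. The annihilator $L_t=\{w\in E: w\cdot t=0\}$ of a nonzero $t\in\W U$ is isotropic, and $t$ is a \emph{pure spinor} if $\dim L_t=n$. We need the following standard facts \cite[Chapters II and III]{Che}.
\begin{itemize}
\item[(S1)] A pure spinor $p$ lies in $\W^{\rm ev}U$ or in $\W^{\rm odd}U$. The elements killed by $L_p$ are exactly the multiples of $p$.
\item[(S2)] Any maximal isotropic subspace can play the role of $U^*$. Hence a given pure spinor may be assumed to be $1\in\W^0U$, with annihilator $U^*$.
\item[(S3)] If $p$ is pure and $v\notin L_p$ is isotropic, then $v\cdot p$ is pure, with annihilator $(L_p\cap v^\perp)+\K v$.
\end{itemize}
The pure spinors of one parity form the cone over the \emph{spinor variety} $\bS_n$. By (S1), all members of a connected family of pure spinors have the same parity.

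\section{The model case $\Gr(k,V)\subset\mathbb P(\W^kV)$}\label{sec:grass}

For a family $S=(p_i)_{i\in I}$ of decomposable $k$-vectors we write $H_i=H_{p_i}$. Following the terminology of \cite{Buch}, we set
\[ \Ker(S)=\bigcap_iH_i ,\qquad \Span(S)=\sum_iH_i . \]

\begin{teo}\label{thm:grass}
Every connected family $S$ of decomposable $k$-vectors satisfies
\[ k-\dim\Ker(S)\leq h(S)-1 ,\qquad \dim\Span(S)-k\leq h(S)-1 . \]
\end{teo}
\begin{proof}
Duality exchanges the two inequalities, so we prove the first. We argue by induction on $|I|$, for all $k$ at once. The case $|I|=1$ is trivial, and we may assume that no two members are proportional. Apply Lemma \ref{lemma:dichotomy}.

In case (b), $\Ker(S)$ is the intersection of the subspaces $\Ker(S_1)$ and $\Ker(S_2)$ of $H_1$. By induction its codimension in $H_1$ is at most $(h(S_1)-1)+(h(S_2)-1)=h(S)-1$.

In case (a), consider the contractions $\iota_\varphi$ with $\varphi\in H_1^\perp$. By (G2) their common kernel in $\W^kV$ is $\K p_1$. By Lemma \ref{lemma:general} and (G1), for general $\varphi$ the family $S'=(\iota_\varphi p_i)_{i\neq1}$ is connected and consists of decomposable $(k-1)$-vectors, and $h(S')\leq h(S)-1$.

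Since $p_1$ is a combination of the other members, a vector $x$ with $x\wedge p_i=0$ for all $i\neq1$ satisfies $x\wedge p_1=0$. Hence $\bigcap_{i\neq1}H_i=\Ker(S)\subset\ker\varphi$, and so $\Ker(S')=\Ker(S)$. By induction,
\[ (k-1)-\dim\Ker(S)\leq h(S')-1\leq h(S)-2 . \qedhere \]
\end{proof}

This contains the splitting theorem for product tensors, which we need later.

\begin{cor}[Lovitz--Petrov \cite{LP}]\label{cor:LP}
Let $S=(x_{i1}\otimes\dots\otimes x_{im})_{i\in I}$ be a connected family in $V_1\otimes\dots\otimes V_m$, and put $S^j=(x_{ij})_{i\in I}$. Then every $S^j$ is connected, and
\[ \sum_{j=1}^m\big(h(S^j)-1\big)\leq h(S)-1 . \]
\end{cor}
\begin{proof}
A partition which splits $S^j$ also splits $S$. For the inequality, embed $V_1\otimes\dots\otimes V_m$ in $\W^m(V_1\oplus\dots\oplus V_m)$ by $x_1\otimes\dots\otimes x_m\mapsto x_1\wedge\dots\wedge x_m$. Then $\dim\Span(S)=\sum_jh(S^j)$, and Theorem \ref{thm:grass} applies.
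\end{proof}

\section{Splitting in the spinor variety $\bS_n$}\label{sec:spin}

For a family $S=(p_i)_{i\in I}$ of pure spinors we write $L_i=L_{p_i}$ and $\Ker(S)=\bigcap_iL_i$. The role of the contraction is now played by Clifford multiplication with a general $v\in L_1$. By (S3) this replaces $L_i$ by $(L_i\cap v^\perp)+\K v$, which is not contained in $L_i$. A vector of the new kernel is congruent modulo each $L_i$ to some multiple $c_iv$, and we have to compare the coefficients $c_i$.

\subsection{General hyperplane sections}

\begin{lemma}\label{lemma:eigen}
Let $N_1,\dots,N_s\subset U^*$ be subspaces, and put $U_i=N_i^\perp\subset U$. A general $v\in U^*$ has the following property. Whenever $w\in U^*$ and $c_1,\dots,c_s\in\K$ satisfy $w-c_iv\in N_i$ for all $i$, there is an endomorphism of $U$ which acts on $U_i\cap\ker v$ as the scalar $c_i$, for all $i$.
\end{lemma}
\begin{proof}
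Consider the linear maps
\[ F_v:U^*\oplus\K^s\longrightarrow\bigoplus_iU^*/N_i ,\qquad (w,c)\longmapsto(w-c_iv)_i , \]
which depend polynomially on $v$. On the dense open set where $F_v$ has maximal rank, the kernels form a vector bundle. Let $v$ lie in this set. Then any $(w,c)\in\ker F_v$ is the value at $v$ of a regular map $(\widetilde w,\widetilde c)$, defined near $v$, such that
\[ \widetilde w(v')-\widetilde c_i(v')\,v'\in N_i\qquad\text{for all } v' \text{ and all } i . \]
Let $\Phi:U^*\to U^*$ and $\gamma_i:U^*\to\K$ be the differentials of $\widetilde w$ and $\widetilde c_i$ at $v$. Differentiating in the direction $u\in U^*$ gives
\[ \Phi(u)-\gamma_i(u)\,v-c_iu\in N_i . \]
Evaluating on $x\in U_i\cap\ker v$, we get $\Phi(u)(x)=c_i\,u(x)$ for every $u$. Thus the transpose of $\Phi$ sends $x$ to $c_ix$.
\end{proof}

\subsection{The kernel after Clifford multiplication}

\begin{prop}\label{prop:kernel}
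Let $S=(p_i)_{i\in I}$ be a connected family of pairwise non-proportional pure spinors, with $|I|\geq2$, such that $S/p_1$ is connected. For general $v\in L_1$, the list $S'=(v\cdot p_i)_{i\neq1}$ is a connected family of pure spinors, and
\[ h(S')\leq h(S)-1 ,\qquad \dim\Ker(S')\leq\dim\Ker(S)+2 . \]
\end{prop}
\begin{proof}
By (S2) we assume that $p_1=1$ and $L_1=U^*$. Then all the $p_i$ are even. By (S1), the common kernel of the multiplications by the vectors of $L_1$ is $\K p_1$. So for general $v$, Lemma \ref{lemma:general} shows that the spinors $q_i=v\cdot p_i$, $i\neq1$, form a connected family, and clearly $h(S')\leq h(S)-1$. The $q_i$ are odd, and they are pure by (S3). We take $v$ general also in the sense of Lemma \ref{lemma:eigen}, for the subspaces $N_i=L_i\cap U^*$ with $i\neq1$.

By (S3), for every $w\in\Ker(S')$ there are scalars $c_i$ such that
\begin{equation}\label{eq:ci}
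w-c_iv\in L_i ,\quad\text{that is}\quad w\cdot p_i=c_iq_i ,\qquad\text{for all } i\neq1 .
\end{equation}

\emph{Step 1: the subspace $\Ker(S')\cap L_1$ has codimension at most $1$ in $\Ker(S')$.} Suppose that $w\in\Ker(S')$ does not lie in $L_1$. As $S$ is connected, we can write $p_1=\sum_{i\neq1}a_ip_i$. By \eqref{eq:ci},
\[ w\cdot p_1=\sum_{i\neq1}a_ic_iq_i , \]
so $w\cdot p_1$ is killed by the whole of $\Ker(S')$. On the other hand $w$ is isotropic, so by (S3) the annihilator of $w\cdot p_1$ is contained in $L_1+\K w$. Hence $\Ker(S')\subset L_1+\K w$.

\emph{Step 2: one has $\Ker(S')\cap L_1\subset\Ker(S)+\K v$.} Let $w\in\Ker(S')\cap U^*$. Since $w$ and $v$ lie in $U^*$, relation \eqref{eq:ci} says that $w-c_iv\in N_i$ for all $i\neq1$. Let $\Psi$ be the endomorphism of $U$ given by Lemma \ref{lemma:eigen}, and let $U^c=\ker(\Psi-c)$ for $c\in\K$.

The spinor $q_i=\iota_vp_i$ is killed by $\iota_v$. It is also killed by $\iota_\varphi$ for every $\varphi\in N_i$, because contractions anticommute. By (G2),
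\[ q_i\in\W^{\rm odd}(N_i^\perp\cap\ker v)\subset\W^{\rm odd}U^{c_i} . \]
The eigenspaces $U^c$ are in direct sum. Therefore the spaces $\W^{\rm odd}U^c$ are in direct sum too: in a basis of $U$ adapted to the eigenspaces, they are spanned by disjoint sets of monomials. Since $S'$ is connected, all the $c_i$ have the same value $c$. Thus $w-cv$ lies in $L_1$ and in every $L_i$ with $i\neq 1$, that is, in $\Ker(S)$.

Together the two steps give $\dim\Ker(S')\leq\dim\Ker(S)+2$.
\end{proof}

\begin{teo}\label{thm:spin}
Every connected family $S$ of pure spinors in $\W U$ satisfies
\[ n-\dim\Ker(S)\leq2\big(h(S)-1\big) . \]
\end{teo}
\begin{proof}
We argue by induction on $|I|$, for both parities at once. The case $|I|=1$ is trivial, and we may assume that no two members are proportional. Apply Lemma \ref{lemma:dichotomy}.

In case (b), $\Ker(S)=\Ker(S_1)\cap\Ker(S_2)$ inside $L_1$. By induction its codimension in $L_1$ is at most $2(h(S_1)-1)+2(h(S_2)-1)=2(h(S)-1)$.

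In case (a), take $S'$ as in Proposition \ref{prop:kernel}. By induction,
\[ n-\dim\Ker(S)\leq n-\dim\Ker(S')+2\leq 2\big(h(S')-1\big)+2\leq2\big(h(S)-1\big) . \qedhere \]
\end{proof}

\section{Splitting in classical homogeneous varieties}\label{sec:products}

From now on
\[ Y=Y_1\times\dots\times Y_m\subset\mathbb P(V_1\otimes\dots\otimes V_m) \]
is a Segre product in which every $Y_j\subset\mathbb P(V_j)$ is a Grassmannian or a spinor variety, embedded as in Section \ref{sec:prelim}. A family $S\subset\widehat Y$ determines families $S^j\subset\widehat Y_j$, up to rescaling their members.

\begin{Def}\label{def:spread}
The \emph{spread} of $S$ is $d(S)=\sum_jd(S^j)$, where
\[
d(S^j)=\begin{cases}
\max\big\{k-\dim\Ker(S^j),\ \dim\Span(S^j)-k\big\} & \text{if } Y_j=\Gr(k,V),\\[2pt]
\big\lceil\frac12\big(n-\dim\Ker(S^j)\big)\big\rceil & \text{if } Y_j=\bS_n .
\end{cases}
\]
\end{Def}

\noindent The spread does not decrease when members are added. The same formula defines it for any nonempty subset of $Y$.

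\begin{teo}\label{thm:main}
Every connected family $S\subset\widehat Y$ satisfies $d(S)\leq h(S)-1$.
\end{teo}
\begin{proof}
By Corollary \ref{cor:LP} each $S^j$ is connected. Theorems \ref{thm:grass} and \ref{thm:spin} then give $d(S^j)\leq h(S^j)-1$. Summing over $j$ and using Corollary \ref{cor:LP} again, we get $d(S)\leq h(S)-1$.
\end{proof}

\begin{obs}\label{rmk:classical}
Assume that $\K$ has characteristic $0$, and let $G$ be a semisimple group which is a product of groups $\SL_N$, $\Sp_N$ and $\Spin_N$. Let $X_\lambda\subset\mathbb P(V_\lambda)$ be the closed orbit in the irreducible representation of highest weight $\lambda\neq0$.

The highest weight vector of a fundamental representation of $G$ is either a decomposable vector in an exterior power of a standard representation, or a pure spinor. Here the spin representation of $\Spin_{2n-1}$ is regarded as a half-spin representation of $\Spin_{2n}$. Write $\lambda$ as a sum of $m$ fundamental weights, with repetitions. The tensor product of the corresponding highest weight vectors generates a copy of $V_\lambda$. This gives a linear inclusion
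\[ V_\lambda\subset V_1\otimes\dots\otimes V_m\qquad\text{with}\qquad \widehat X_\lambda\subset\widehat Y , \]
so Theorem \ref{thm:main} applies to $X_\lambda$.

For example, let $G=\SL(V)$ and $\lambda=\sum_ka_k\omega_k$. The points of $X_\lambda$ are flags $(H^k)_{a_k>0}$ with $\dim H^k=k$, and a set $S$ of flags $(H^k_i)$ has spread
\[ d(S)=\sum_{k:\,a_k>0}a_k\max\Big\{k-\dim\bigcap_iH^k_i,\ \dim\sum_iH^k_i-k\Big\} . \]
\end{obs}

\begin{cor}\label{cor:subvariety}
If an irreducible subvariety $Z\subset Y$ spans a $\mathbb P^e$, then $d(Z)\leq e$.
\end{cor}
\begin{proof}
Let $S$ consist of sufficiently many general points of $Z$, at least $e+2$ of them. Any $e+1$ of these points form a basis of $\langle S\rangle$, so $S$ is connected. Each $S^j$ has the same linear span as the projection of $Z$ to $Y_j$. Kernels and spans depend only on this linear span, so $d(Z)=d(S)\leq e$.
\end{proof}

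\noindent A curve of degree $e$ spans at most a $\mathbb P^e$. For rational curves in Grassmannians and spinor varieties, Corollary \ref{cor:subvariety} therefore recovers the bounds of \cite{Buch,BKT}.

\section{Identifiability}\label{sec:ident}

In this section all summands are nonzero vectors of $\widehat Y$. A decomposition on a subvariety $X\subset Y$ is also a decomposition on $Y$. So if the $p_i$ below lie in $\widehat X$, the conclusions hold for the $X$-rank as well. This covers all the varieties $X_\lambda$ of Remark \ref{rmk:classical}.

\begin{teo}\label{thm:ident}
Let $T=p_1+\dots+p_r$ and $S=(p_1,\dots,p_r)$. Let $c\geq-1$ be an integer such that
\[ d(S_I)\geq2|I|-1+c\qquad\text{for every } I\subset\{1,\dots,r\}\text{ with } |I|\geq2 . \]
Then $T$ has rank $r$. If $T=q_1+\dots+q_s$ with $s\leq r+c$, then there are disjoint nonempty sets $J_1,\dots,J_r\subset\{1,\dots,s\}$ such that $p_i=\sum_{j\in J_i}q_j$ for all $i$. In particular, $T$ is identifiable if $c\geq0$.
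\end{teo}
\begin{proof}
Let $T=q_1+\dots+q_s$ be any decomposition, and consider the components of the family $(p_1,\dots,p_r,-q_1,\dots,-q_s)$. Their spans are in direct sum, so each component has sum zero. Let $C$ be a component containing $a$ of the $p_i$, indexed by $I$, and $b$ of the $-q_j$. Then $h(C)\leq a+b-1$.

If $a\leq1$, then $b\geq a$ because the members are nonzero. If $a\geq2$, Theorem \ref{thm:main} gives
\[ 2a-1+c\leq d(S_I)\leq d(C)\leq h(C)-1\leq a+b-2 , \]
so $b-a\geq c+1\geq0$. Summing over the components, we obtain $s\geq r$. Moreover $s\geq r+c+1$ as soon as one component has $a\geq2$. Hence for $s\leq r+c$ the $p_i$ lie in distinct components, and these components provide the sets $J_i$. For $s=r$ the $J_i$ are singletons.
\end{proof}

The next statement spells out the two basic cases, the first in the form of Kruskal's inequality.

\begin{cor}\label{cor:kruskal}
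The sum $p_1+\dots+p_r$ has rank $r$ and is identifiable in each of the following cases.
\begin{itemize}
\item[(i)] The $p_i$ are decomposable $k$-vectors with $k\geq3$, and there is $\kappa\leq r$ such that any $\kappa$ of the subspaces $H_i$ are in direct sum and $2r\leq k(\kappa-1)+1$.
\item[(ii)] The $p_i$ lie in $\widehat{\bS}_n$, and $\dim\bigcap_{i\in I}L_i\leq n-4|I|+3$ whenever $|I|\geq2$.
\end{itemize}
\end{cor}
\begin{proof}
We check the hypothesis of Theorem \ref{thm:ident} with $c=0$. In case (i), for $2\leq|I|\leq\kappa$ we have $d(S_I)\geq k(|I|-1)\geq2|I|-1$. For $|I|>\kappa$ we have $d(S_I)\geq k(\kappa-1)\geq2r-1\geq 2|I|-1$. In case (ii), $d(S_I)\geq\lceil(4|I|-3)/2\rceil=2|I|-1$.
\end{proof}

\begin{obs}
The summands need not be far from each other. Let $U$ have a basis $(x_{i,l})$ with $1\leq i\leq r$ and $1\leq l\leq4$, and put $p_i=(1+x_{i,1}\wedge x_{i,2})\wedge(1+x_{i,3}\wedge x_{i,4})$. Then $\dim\bigcap_{i\in I}L_i=n-4|I|$ for $|I|\geq2$. So (ii) applies for every $r$, although any two summands have Hamming distance only $4$.
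\end{obs}

Without any hypothesis on the summands, Theorem \ref{thm:main} shows that failures of uniqueness come from varieties of bounded size.

\begin{cor}\label{cor:bounded}
Let $p_1+\dots+p_r=0$, and assume that no nonempty proper subsum vanishes.
\begin{itemize}
\item[(i)] If the $p_i$ are decomposable $k$-vectors, there are subspaces $A\subset B$ with $\dim A\geq k-(r-2)$ and $\dim B\leq k+(r-2)$, such that $A\subset H_i\subset B$ for all $i$.
\item[(ii)] If the $p_i$ are pure spinors, the subspaces $L_i$ contain a common subspace of dimension at least $n-2(r-2)$.
\end{itemize}
\end{cor}
\begin{proof}
Every component has sum zero, so the family is connected. Its span has dimension at most $r-1$.
\end{proof}

\section{The Terracini loci of products of Grassmannians}\label{sec:terracini}

Terracini loci record the sets of points whose tangent spaces are linearly dependent \cite{BCh}. To study them we allow tangent vectors in Theorem \ref{thm:grass}. The affine tangent space to $\Gr(k,V)$ at $p$ is $\widehat T_p=\W^{k-1}H_p\wedge V$. We use three properties of it, the first two for $k\geq2$.
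\begin{itemize}
\item[(T1)] If $\varphi\in H_p^\perp$, then $\iota_\varphi\widehat T_p\subset\W^{k-1}H_p$. The nonzero elements of the latter space are decomposable and correspond to hyperplanes of $H_p$.
\item[(T2)] If $\varphi\notin H_p^\perp$, then $\iota_\varphi\widehat T_p\subset\widehat T_{\iota_\varphi p}$, because the linear map $\iota_\varphi$ preserves decomposable vectors.
\item[(T3)] If $t\in\widehat T_p$ is nonzero and decomposable, then $\dim(H_t\cap H_p)\geq k-1$. Indeed $\iota_\psi\iota_\varphi t=0$ for all $\varphi,\psi\in H_p^\perp$, so the restriction of $H_p^\perp$ to $H_t$ has dimension at most $1$.
\end{itemize}

\begin{prop}\label{prop:tangent}
Let $(p_i)_{i\in I}$ be decomposable $k$-vectors, and let $S=(t_i)_{i\in I}$ be a connected family with $t_i\in\widehat T_{p_i}$. Call the pair $(p_i,t_i)$ \emph{marked} if $t_i\notin\K p_i$, and let $\tau$ be the number of marked pairs. Then
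\[ k-\dim\bigcap_iH_{p_i}\leq h(S)-1+\tau . \]
\end{prop}
\begin{proof}
We argue by induction on $h(S)+\tau$, for all $k$ at once. The case $\tau=0$ is Theorem \ref{thm:grass}. If a marked pair has decomposable $t_i$, replace it by $(t_i,t_i)$. This lowers $\tau$ by $1$, and by (T3) it lowers the left-hand side by at most $1$, so we are done by induction. We may thus assume that $(p_1,t_1)$ is marked and that no marked pair has decomposable $t_i$. In particular $k\geq2$, and every pair with $t_i\in\K p_1$ is unmarked and has $H_{p_i}=H_{p_1}$.

Let $J=\{i:t_i\notin\K p_1\}$, so that $1\in J$. Let $\overline S$ be the family of the classes of $t_i$, $i\in J$, modulo $\K p_1$. If $p_1\notin\langle S\rangle$, then $J=I$ and $\overline S$ is connected.

If $p_1\in\langle S\rangle$, we add the unmarked pair $(p_1,p_1)$ and delete the pairs indexed by $I\setminus J$. The family stays connected, and neither side of the inequality changes. Apply Lemma \ref{lemma:dichotomy} at the new member. In case (b) the two subfamilies have smaller $h$ and share one unmarked pair. Their inequalities hold by induction, and adding them gives the claim, as in the proof of Theorem \ref{thm:grass}. In case (a), $\overline S$ is connected.

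So we may assume that $\overline S$ is connected. For general $\varphi\in H_{p_1}^\perp$, the family $S'=(\iota_\varphi t_i)_{i\in J}$ is connected by Lemma \ref{lemma:general}, and $h(S')\leq h(S)$. For $i\in J$ put
\[ p_i'=\iota_\varphi p_i\ \text{ if } H_{p_i}\neq H_{p_1},\qquad p_i'=\iota_\varphi t_i\ \text{ if } H_{p_i}=H_{p_1} . \]
By (G1), (T1) and (T2), the $p_i'$ are nonzero decomposable $(k-1)$-vectors with $H_{p_i'}\subset H_{p_i}$ and $\iota_\varphi t_i\in\widehat T_{p_i'}$. Unmarked pairs remain unmarked, and the pair of index $1$ becomes unmarked. Since $\bigcap_{i\in J}H_{p_i'}\subset\bigcap_{i\in I}H_{p_i}$, induction gives
\[ (k-1)-\dim\bigcap_{i\in I}H_{p_i}\leq h(S)-1+(\tau-1) . \qedhere \]
\end{proof}

\begin{teo}\label{thm:terracini}
Let $Y$ be a Segre product of Grassmannians, and let $S=(p_1,\dots,p_r)\subset\widehat Y$ satisfy $d(S_I)\geq2|I|-1$ whenever $|I|\geq2$. Then the affine tangent spaces to $Y$ at $p_1,\dots,p_r$ are in direct sum.
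\end{teo}
\begin{proof}
Otherwise there is a minimally dependent family $(t_i)_{i\in I}$, with $|I|\geq2$ and $t_i$ a nonzero tangent vector at $p_i$. This family is connected, and its span has dimension $|I|-1$.

Applying duality to some of the factors, we may write $Y_j=\Gr(k_j,W_j)$ in such a way that $d(S^j_I)=k_j-\dim\Ker(S^j_I)$ for every $j$. The wedge product embeds $Y$ linearly in $\Gr(k,\bigoplus_jW_j)$, where $k=\sum_jk_j$. In this Grassmannian $k-\dim\Ker(S_I)=d(S_I)$. Proposition \ref{prop:tangent} now gives $d(S_I)\leq(|I|-2)+|I|$, against the hypothesis.
\end{proof}

\noindent Theorem \ref{thm:terracini} applies to all the varieties $X_\lambda$ of $\SL_N$ and $\Sp_N$, and to those of $\Spin_N$ for which $\lambda$ involves no spin weight. We do not know whether it holds in the presence of spinor factors.

\section{Sharpness}\label{sec:sharp}

The extremal examples lie on rational normal curves.

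\paragraph{Curves in Grassmannians.} Let $e\leq\dim V-k$, and write $e=b_1+\dots+b_k$ with $b_a\geq0$. Choose independent vectors $x_{a,l}\in V$ for $1\leq a\leq k$ and $0\leq l\leq b_a$. Put
\begin{equation}\label{eq:grasscurve}
p(z)=\bigwedge_{a=1}^k\big(x_{a,0}+zx_{a,1}+\dots+z^{b_a}x_{a,b_a}\big),\qquad z\in\K .
\end{equation}
For $s\geq2$ distinct values of $z$, the span has dimension $\sum_a\min\{s,b_a+1\}$, and the kernel is generated by the $x_{a,0}$ with $b_a=0$. So the spread of these $s$ points is $\sum_a\min\{s-1,b_a\}$.

\paragraph{Curves in spinor varieties.} Let $2e\leq n$, and let $x_1,\dots,x_n$ be a basis of $U$. Put
\begin{equation}\label{eq:spincurve}
p(z)=\bigwedge_{a=1}^e\big(1+z\,x_{2a-1}\wedge x_{2a}\big),\qquad z\in\K .
\end{equation}
The annihilator of $p(z)$ is spanned by $x^*_{2a-1}-zx_{2a}$ and $x^*_{2a}+zx_{2a-1}$ for $a\leq e$, together with the $x_l^*$ for $l>2e$. Two of these annihilators meet exactly in the span of the $x_l^*$ with $l>2e$. So any $s\geq2$ points of the curve have spread $e$.

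\medskip
Each of these curves is a sum of distinct basis vectors with coefficients $\pm z^l$, and every exponent $l=0,\dots,e$ occurs. Hence it is a rational normal curve of degree $e$. The same holds for a tensor product of such curves, with $e$ the sum of their degrees. In particular, any $e+2$ of its points are minimally dependent.

\begin{prop}\label{prop:sharp}
\begin{itemize}
\item[(i)] For each factor of $Y$ choose $e_j\geq0$, with $e_j\leq\max\{k,\dim V-k\}$ if $Y_j=\Gr(k,V)$ and $2e_j\leq n$ if $Y_j=\bS_n$. Then there is a connected family $S\subset\widehat Y$ with $d(S^j)=e_j$ for all $j$ and $h(S)=d(S)+1$.
\item[(ii)] Let $r\geq2$. Let $Y=\Gr(k,V)$ with $k\geq3$ and $\dim V\geq k+2r-2$, or let $Y=\bS_n$ with $n\geq4r-4$. Then there is $S=(p_1,\dots,p_r)\subset\widehat Y$ with
\[ d(S)=2r-2,\qquad d(S_I)\geq2|I|-1\ \text{ for } 2\leq|I|<r , \]
such that $p_1+\dots+p_r$ has rank $r$ and is not identifiable, and the tangent spaces at the $p_i$ are not in direct sum.
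\end{itemize}
\end{prop}
\begin{proof}
(i) By duality we may assume $e_j\leq\dim V-k$ in the Grassmannian factors. Take the tensor product of curves \eqref{eq:grasscurve} and \eqref{eq:spincurve} of degrees $e_j$, and let $S$ consist of its values at $\sum_je_j+2$ distinct parameters.

(ii) Take a curve as above of degree $e=2r-2$. In the Grassmannian case choose the $b_a$ so that they differ by at most $1$. Then $s\geq2$ points of the curve have spread $\min\{k(s-1),e\}$ in the Grassmannian case, and $e$ in the spinor case. This is at least $2s-1$ for $s<r$, and it equals $2r-2$ for $s=r$.

Any $2r$ points of the curve are minimally dependent. After rescaling them, their relation reads $p_1+\dots+p_r=q_1+\dots+q_r$. This vector has rank $r$ by Theorem \ref{thm:ident} with $c=-1$, so it is not identifiable. Finally, the affine tangent planes to the curve at $p_1,\dots,p_r$ lie in a vector space of dimension $2r-1$, so they are not in direct sum.
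\end{proof}

\end{document}
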